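\documentclass{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\sub}{\subseteq}
\newcommand{\lres}{\backslash}
\newcommand{\rres}{/}
\newcommand{\sq}{\sqsubseteq}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\AF}{\mathbb{A}_{\mathfrak{F}}}
\newcommand{\EXP}{\textup{\textsf{EXPTIME}}}
\newcommand{\PSP}{\textup{\textsf{PSPACE}}}
\newcommand{\coNP}{\textup{\textsf{coNP}}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Universal and equational theories of RDG]{Complexity of the universal and equational theories of residuated distributive lattice-ordered groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{06F99, 06D99, 03G25, 68Q17}

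\keywords{Universal theory, Equational theory, Complexity, Residuated distributive lattice-ordered groupoid, Nonassociative Lambek Calculus}

\begin{abstract}
We determine the complexity of the universal, quasi-equational and equational theories of every class of residuated distributive lattice-ordered groupoids, with or without bounds, defined by some of the commutative, decreasing, square-increasing and unital laws. Unless the laws force the product to be the meet, the first two theories are decidable in time $2^{O(n)}$ but not in time $2^{o(n)}$, and they are \EXP-complete already in one variable. The equational theory is always \PSP-complete. For bounded distributive lattices with a unary or binary operator, the same time bounds hold and the equational theory is \coNP-complete.
\end{abstract}

\maketitle

\section{Introduction}

A {\em residuated distributive lattice-ordered groupoid}, or $rdg$, is a distributive lattice carrying a product $\circ$ and two residuals $\lres$ and $\rres$, which are linked by
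\begin{equation} \label{res}
 x \circ y \leq z \iff y \leq x \lres z \iff x \leq z \rres y.
\end{equation}
A $brdg$ is an $rdg$ with constants $0$ and $1$ for a least and a greatest element. These algebras are the models of Distributive Nonassociative Full Lambek Calculus. Their universal theory was proved decidable by Buszkowski and Farulewski \cite{BF09} and placed in \textsf{coNEXPTIME} by Hanikov\'a and Hor\v{c}\'ik \cite{HH14}. Shkatov and Van Alten \cite{SVA19} then proved that the universal and quasi-equational theories of $brdg$'s are \EXP-complete, as are those of bounded distributive lattices with a unary or a binary operator.

Shkatov and Van Alten also studied the sixteen classes obtained by requiring the product to have some of four properties: commutative, decreasing, square-increasing and unital. Their upper bound covers all of these classes. In four of them the product is both decreasing and square-increasing; these consist of Heyting algebras and have a \PSP-complete universal theory. Of the other twelve, their lower bound covers two, namely all $brdg$'s and the commutative ones. They left open the complexity of the remaining ten classes, of the algebras without bounds, and of the equational theories. The unital case has since been posed again by P{\l}aczek \cite{Pla24}. In this article we answer these questions and strengthen the main theorem of \cite{SVA19}.

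Our main result, Theorem~\ref{main}, is that the universal and quasi-equational theories of all twelve classes, with or without bounds, are \EXP-complete, and remain so for sentences in one variable. If the product is not required to be decreasing, the operations $\wedge$ and $\lres$ suffice for hardness; if, in addition, it is square-increasing, $\lres$ alone suffices. We also determine the running time up to a constant factor in the exponent. Sentences of length $n$ can be decided in time $2^{O(n)}$, in place of the $2^{O(n^3)}$ of \cite{SVA19}, and there is an $\varepsilon > 0$ such that they cannot be decided in time $O(2^{\varepsilon n})$.

For the lower bounds we describe an alternating Turing machine by a linear number of Horn clauses. Outside the decreasing case, a step of the machine is expressed by a map $x \mapsto r \lres x$. This follows the idea behind the \EXP-hardness of the description logic $\mathcal{FL}_0$ with general inclusion axioms \cite{BBL05, Hof05}. The decreasing case needs a different construction. The hard formulas of \cite{SVA19} contain no residuals, and we show that over decreasing algebras such formulas can be decided in \PSP. We use instead the order-reversing map $x \mapsto x \lres d$, which passes information from one factor of a product to the other.

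Our second result, Theorem~\ref{eq thm}, is that the equational theory of each of the sixteen classes, with or without bounds, is \PSP-complete. The upper bound comes from showing that an elimination procedure in the style of Pratt \cite{Pra79} stabilizes after quadratically many rounds. It also applies to the word problem of every finitely presented algebra in these classes. The lower bound holds for every class of $rdg$'s that contains the finite Heyting algebras. For bounded distributive lattices with an operator, the equational theory turns out to be \coNP-complete.

Several earlier results lie close to ours. Exponential-time procedures for universal theories of distributive lattices with operators were given by Sofronie-Stokkermans \cite{SS03}, and our $2^{O(n)}$ upper bound uses standard methods. Lin and Ma \cite{LM14} proved \PSP-hardness of the consequence relation of the distributive calculus without bounds. \EXP-completeness of the universal theory of the class of all $rdg$'s has been announced in \cite{Talk}, and we claim no priority for that case. The equational theory of residuated Boolean algebras is \PSP-complete \cite{LM16}. This gives the upper bound for the equational theory of all $brdg$'s, but not the lower bound, since complementation is not available in $brdg$'s. For associative products, \PSP-hardness of equational theories is known in great generality \cite{Sta79, HT11, KKS19}.

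Without the lattice operations, the quasi-equational theory is in \textsf{P} \cite{Bus05} and the universal theory is \coNP-complete \cite{SVA23}. We show that both become \EXP-complete when the product is square-increasing. With the lattice operations but without distributivity, both are undecidable \cite{Chv15}.

\section{Residuated distributive lattice-ordered groupoids}
\label{sec:rdg}

In this section we fix the classes of algebras to be studied and recall their relational representation, following \cite{DH, SVA19}.

It follows from \eqref{res} that, in any $rdg$, the product distributes over joins in each argument, and that
\begin{equation} \label{basic}
 x \circ (x \lres y) \leq y \quad\mbox{and}\quad (x \vee y) \lres z = (x \lres z) \wedge (y \lres z).
\end{equation}
In particular, $\lres$ reverses order in its first argument. Throughout, $\Q$ is a subset of the following list of properties:
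\begin{itemize}
\item[(P1)] {\em commutative}: $x \circ y = y \circ x$;
\item[(P2)] {\em decreasing}: $x \circ y \leq x$ and $x \circ y \leq y$;
\item[(P3)] {\em square-increasing}: $x \leq x \circ x$;
\item[(P4)] {\em unital}: $x \circ e = x = e \circ x$.
\end{itemize}
The constant $e$ belongs to the language exactly when (P4) is in $\Q$. We write $RDG^\Q$ and $BRDG^\Q$ for the varieties of $rdg$'s and of $brdg$'s that satisfy $\Q$. If (P2) and (P3) both hold, then $x \wedge y \leq (x \wedge y) \circ (x \wedge y) \leq x \circ y \leq x \wedge y$, so $BRDG^\Q$ is the variety of Heyting algebras.

We write $BDO$ and $BDBO$ for the varieties of bounded distributive lattices with, respectively, a unary operation $\Diamond$ and a binary operation $\circ$ that preserves $0$ and joins in each argument. We need two facts from \cite[Sections 2 and 5]{SVA19}. First, each member of $BDBO$ embeds into a $brdg$. Second, a quantifier-free formula is satisfiable in $BDO$ if, and only if, the result of replacing each subterm $\Diamond t$ by $t \circ 1$ is satisfiable in $BDBO$.

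A {\em $\Q$-frame} is a structure $\mathfrak F = \langle P, \leq, R, E \rangle$ in which $\langle P, \leq \rangle$ is a possibly empty poset, $E$ is an upset of $P$, and $R$ is a ternary relation, closed downward in its first two arguments and upward in its third. For each property (P$i$) in $\Q$, the corresponding condition (R$i$) must hold for all $x,y,z \in P$:
\begin{itemize}
\item[(R1)] $R(x,y,z)$ implies $R(y,x,z)$;
\item[(R2)] $R(x,y,z)$ implies $x \leq z$ and $y \leq z$;
\item[(R3)] $R(x,x,x)$;
\item[(R4)] if $y \in E$, then each of $R(x,y,z)$ and $R(y,x,z)$ implies $x \leq z$; and there are $u,u' \in E$ with $R(x,u,x)$ and $R(u',x,x)$.
\end{itemize}
The upsets of $P$ form an algebra $\AF \in BRDG^\Q$ under intersection, union and
\begin{align*}
 X \circ Y &= \{ z \mid R(x,y,z) \mbox{ for some } x \in X,\ y \in Y \}, \\
 X \lres Y &= \{ y \mid R(x,y,z) \mbox{ and } x \in X \mbox{ always imply } z \in Y \}, \\
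 Y \rres X &= \{ x \mid R(x,y,z) \mbox{ and } y \in X \mbox{ always imply } z \in Y \},
\end{align*}
with $0$, $1$ and $e$ interpreted as $\varnothing$, $P$ and $E$. The next lemma is well known for bounded algebras. We include a proof that covers the unbounded ones too.

\begin{lemma} \label{rep}
Every member of $BRDG^\Q$ or $RDG^\Q$ embeds into $\AF$ for some $\Q$-frame $\mathfrak F$.
\end{lemma}

\begin{proof}
Let $\mathbb A$ be the algebra; its filters are taken to be nonempty. Let $P$ consist of the prime filters of $\mathbb A$, together with $A$ itself if the language has no bounds, ordered by inclusion. Let $R(F,G,H)$ mean $F \circ G \sub H$, where the product is taken elementwise. Put $\mu(a) = \{ F \in P \mid a \in F \}$, and put $E = \mu(e)$ if $e$ is present and $E = \varnothing$ otherwise. By the prime filter theorem, $\mu$ is a lattice embedding that preserves the bounds when they are in the language.

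Suppose that $F$ and $G$ are filters, $H \in P$ and $F \circ G \sub H$. The set
\[
 I = \{ c \mid c \circ g \notin H \mbox{ for some } g \in G \}
\]
is a downset, is closed under joins and is disjoint from $F$; in the bounded case it contains $0$. Hence $F$ extends to some $F' \in P$ disjoint from $I$, and then $F' \circ G \sub H$. The filter $G$ can be extended in the same way.

Applying this to the principal filters of $a$ and $b$ gives $\mu(a \circ b) \sub \mu(a) \circ \mu(b)$, and the converse inclusion is immediate. If $a \lres b \notin G \in P$, then the filter generated by $\{a\} \circ G$ omits $b$, so it extends to some $H \in P$ omitting $b$. The principal filter of $a$ then extends to some $F \in P$ with $R(F,G,H)$. Together with \eqref{basic}, this gives $\mu(a \lres b) = \mu(a) \lres \mu(b)$. The case of $\rres$ is symmetric.

Each of (R1)--(R3), and the first part of (R4), follows directly from the corresponding property. For the second part of (R4), take $H \in P$, let $G$ be the principal filter of $e$, and extend $G$ in each of the inclusions $H \circ G \sub H$ and $G \circ H \sub H$.
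\end{proof}

Consequently, $RDG^\Q$ and $BRDG^\Q$ satisfy the same universal sentences not containing $0$ or $1$. It is therefore enough to prove upper bounds for $BRDG^\Q$, and to prove lower bounds using sentences without constants.

\section{Universal theories and consequence}
\label{sec:theories}

Atomic formulas have the form $s \leq t$ or $s = t$, for terms $s$ and $t$. The {\em universal theory} of a class consists of the valid universal closures of quantifier-free formulas. Deciding it is complementary to deciding {\em satisfiability} of quantifier-free formulas in the class. The {\em quasi-equational theory} is the part consisting of {\em quasi-identities}, that is, implications from finitely many atomic premises to an atomic conclusion. The {\em equational theory} is the part with no premises. When $\wedge$ is available, $s \leq t$ may be read as $s \wedge t = s$.

The {\em length} of a formula is its number of symbols, a variable counting as one symbol. We assume that the variables of a formula of length $n$ are among $x_1, \dots, x_n$. Time bounds refer to deterministic Turing machines.

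For a finite set $\Gamma$ of inequalities, we write $\Gamma \models_\Q s \leq t$ if the quasi-identity with premises $\Gamma$ and conclusion $s \leq t$ holds in $BRDG^\Q$. For a fixed $\Gamma$, deciding this relation solves the word problem of the algebra presented by $\Gamma$. A {\em model of $\Gamma$} is a $\Q$-frame $\mathfrak F$ with a valuation $v$ in $\AF$ under which $\Gamma$ is true. By Lemma~\ref{rep}, $\Gamma \models_\Q s \leq t$ if, and only if, $v(s) \sub v(t)$ in every model of $\Gamma$.

Satisfiability reduces to this relation. Since an equality amounts to two inequalities, we may assume that all atomic formulas are inequalities.

\begin{lemma} \label{sat}
A quantifier-free formula $\varphi$ is satisfiable in $BRDG^\Q$ if, and only if, there is a set $\Gamma$ of its atomic subformulas such that
\begin{itemize}
\item[(i)] $\varphi$ evaluates to true when precisely the members of $\Gamma$ are taken to be true;
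\item[(ii)] $\Gamma \not\models_\Q \alpha$ for each atomic subformula $\alpha \notin \Gamma$.
\end{itemize}
\end{lemma}

\begin{proof}
Given a satisfying valuation, let $\Gamma$ consist of the atomic subformulas that it makes true. Conversely, choose for each $\alpha \notin \Gamma$ an algebra and a valuation making $\Gamma$ true and $\alpha$ false. In the direct product, precisely the members of $\Gamma$ are true.
\end{proof}

\section{Partial types}
\label{sec:types}

We now show how to build models from finite sets of terms. The construction adapts the frames of prime filters of partial algebras in \cite[Sections 4 and 7]{SVA19}. The difference is that a point may leave some terms undecided, which is what the \PSP\ bound requires.

Fix $\Q$ and $\Gamma$. Let $\Theta$ consist of the subterms of the members of $\Gamma$, together with $e$ if it is in the language. Let $\Sigma \supseteq \Theta$ be a finite set of terms closed under subterms, and put $N = |\Sigma|$. For pairs $x = (x^+, x^-)$ of disjoint subsets of $\Sigma$, write $x \sq y$ if $x^+ \sub y^+$ and $x^- \supseteq y^-$. A triple $(x,y,z)$ of such pairs is {\em coherent} if
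\begin{align*}
 a \circ b \in z^- &\;\mbox{ implies }\; a \in x^- \mbox{ or } b \in y^-, \\
 a \lres b \in y^+ &\;\mbox{ implies }\; a \in x^- \mbox{ or } b \in z^+, \\
 b \rres a \in x^+ &\;\mbox{ implies }\; a \in y^- \mbox{ or } b \in z^+.
\end{align*}
Such a pair $x$ is a {\em partial type} if the following hold:
\begin{itemize}
\item $0 \notin x^+$ and $1 \notin x^-$;
\item $x^+$ contains both arguments of each meet in $x^+$, and at least one argument of each join in $x^+$;
\item $x^-$ contains both arguments of each join in $x^-$, and at least one argument of each meet in $x^-$;
\item $(x,x,x)$ is coherent, if (P3) is in $\Q$.
\end{itemize}
For partial types $x,y,z$, let $R^\Sigma(x,y,z)$ mean that
\begin{itemize}
\item[(C)] $(x,y,z)$ is coherent, and so is $(y,x,z)$ if (P1) is in $\Q$;
\item[(O1)] $x \sq z$, if (P2) is in $\Q$ or $e \in y^+$;
\item[(O2)] $y \sq z$, if (P2) is in $\Q$ or $e \in x^+$.
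\end{itemize}
A partial type $x$ makes the following {\em demands}, each asking for partial types $y$ and $z$, called {\em witnesses}:
\begin{itemize}
\item[(M$_\circ$)] for each $a \circ b \in x^+$: \ $R^\Sigma(y,z,x)$, $a \in y^+$ and $b \in z^+$;
\item[(M$_\lres$)] for each $a \lres b \in x^-$: \ $R^\Sigma(y,x,z)$, $a \in y^+$ and $b \in z^-$;
\item[(M$_\rres$)] for each $b \rres a \in x^-$: \ $R^\Sigma(x,y,z)$, $a \in y^+$ and $b \in z^-$;
\item[(M$_e$)] if (P4) is in $\Q$: \ $R^\Sigma(x,y,x)$, $R^\Sigma(z,x,x)$ and $e \in y^+ \cap z^+$.
\end{itemize}
A set $S$ of partial types is {\em closed} if every demand of every member of $S$ has witnesses in $S$.

\begin{lemma} \label{truth}
Let $S$ be closed and $E = \{ x \in S \mid e \in x^+ \}$. Then $\langle S, \sq, R^\Sigma, E \rangle$ is a $\Q$-frame. Under the valuation $v(p) = \{ x \in S \mid p \in x^+ \}$, for all $x \in S$ and $a \in \Sigma$,
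\[
 a \in x^+ \mbox{ implies } x \in v(a), \qquad a \in x^- \mbox{ implies } x \notin v(a).
\]
\end{lemma}

\begin{proof}
Conditions (C), (O1) and (O2) survive when $x$ and $y$ are lowered and $z$ is raised, and the sets $E$ and $v(p)$ are upsets. When they are required, (R1)--(R3) hold by the definitions, and (R4) holds by (O1), (O2) and (M$_e$).

The two implications are proved by a simultaneous induction on terms. Variables, constants, meets and joins are covered by the definition of a partial type. If $a \circ b \in z^+$, then $z \in v(a \circ b)$ by (M$_\circ$). If $a \circ b \in z^-$ and $R^\Sigma(x,y,z)$, then coherence gives $x \notin v(a)$ or $y \notin v(b)$; hence $z \notin v(a \circ b)$.

If $a \lres b \in y^-$, then $y \notin v(a \lres b)$ by (M$_\lres$). Suppose that $a \lres b \in y^+$, $R^\Sigma(x,y,z)$ and $x \in v(a)$. Then $a \notin x^-$, so $b \in z^+$ by coherence, and $z \in v(b)$. Hence $y \in v(a \lres b)$. The case of $\rres$ is symmetric.
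\end{proof}

A {\em type} is a set $f \sub \Sigma$ such that $(f, \Sigma \setminus f)$ is a partial type; we identify $f$ with this pair. On types, $\sq$ is inclusion. A type $f$ {\em respects} $\Gamma$ if $a \in f$ implies $b \in f$ whenever $a \leq b$ is in $\Gamma$. A set $f \sub \Sigma$ is {\em realizable} if $f = \{ a \in \Sigma \mid x \in v(a) \}$ for some point $x$ of some model of $\Gamma$. Thus, for $s,t \in \Sigma$,
\begin{equation} \label{cons}
 \Gamma \models_\Q s \leq t \iff \mbox{every realizable set containing $s$ contains $t$.}
\end{equation}

\begin{lemma} \label{largest}
The realizable sets form the largest closed set of types that respect $\Gamma$.
\end{lemma}

\begin{proof}
In a model of $\Gamma$, the set realized at a point is a type that respects $\Gamma$. Points related by $R$ realize types related by $R^\Sigma$. The definitions of the operations of $\AF$, and (R4), then provide realizable witnesses for all demands. Conversely, by Lemma~\ref{truth}, a closed set of types that respect $\Gamma$ is a model of $\Gamma$ in which every point realizes itself.
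\end{proof}

\section{Complexity of satisfiability in $BRDG^\Q$: Upper bounds}
\label{sec:upper}

For a set $\F$ of types, let $\F'$ consist of those members of $\F$ all of whose demands have witnesses in $\F$. Start from the set of all types that respect $\Gamma$ and apply $\F \mapsto \F'$ until nothing changes. By Lemma~\ref{largest}, the result is the set of realizable types. There are at most $2^N + 1$ rounds, each taking time $2^{O(N)}$.

For a formula of length $n$, Lemma~\ref{sat} and \eqref{cons} call for $2^{O(n)}$ such computations, each with $N = O(n)$. The translations recalled in Section~\ref{sec:rdg} increase length by at most a constant factor. This proves the following.

\begin{theorem} \label{exp upper}
Satisfiability in each of $BRDG^\Q$, $RDG^\Q$, $BDBO$ and $BDO$ is decidable in time $2^{O(n)}$.
\end{theorem}

We next show that few rounds are needed once the behaviour of the terms in $\Theta$ is known. The usual induction on depth does not work directly. Indeed, (O1) and (O2) can force a witness to inherit all the true terms, or all the false terms, of a point, however deep they are. We therefore keep separate depths for true and for false terms. When neither depth can be lowered, we use the size of the type, as in the loop checks for the modal logic $\mathbf{S4}$ and its tense version \cite{Lad77, Spa93}.

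Variables, constants and members of $\Theta$ have {\em depth} $0$. For any other term, take the greater of the depths of its two arguments, and add $1$ if the term is a product or a residual. Let $\Sigma_k$ be the set of terms in $\Sigma$ of depth at most $k$. Each $\Sigma_k$ is closed under subterms, and $\Sigma_N = \Sigma$. The arguments of a product or residual in $\Sigma_{k+1}$ lie in $\Sigma_k$.

Let $\mathcal T$ be the family of all sets $\{ a \in \Theta \mid x \in v(a) \}$, where $x$ is a point of a model of $\Gamma$. This family does not depend on $\Sigma$. Let $\F_0$ be the set of types $f$ with $f \cap \Theta \in \mathcal T$, and let $\F_{i+1} = \F_i'$.

\begin{lemma} \label{rounds}
A type is realizable if, and only if, it belongs to $\F_{2N(N+1)}$.
\end{lemma}

\begin{proof}
The realizable types form a closed subset of $\F_0$, so they lie in every $\F_i$.

For the converse, given a type $f$ and integers $k,l \geq 0$ with $|k - l| \leq 1$, put
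\[
 f[k,l] = (f \cap \Sigma_k,\ \Sigma_l \setminus f).
\]
The following facts are immediate from the properties of the sets $\Sigma_k$.
\begin{itemize}
\item[(a)] If a triple $(f,g,h)$ of types is coherent, and the six indices all lie in $\{ j, j+1 \}$ for some $j$, then $(f[k,l], g[k',l'], h[k'',l''])$ is coherent.
\item[(b)] If $f \sub g$, $k \leq k'$ and $l \geq l'$, then $f[k,l] \sq g[k',l']$.
\item[(c)] $e \in f[k,l]^+$ if, and only if, $e \in f$.
\end{itemize}
By (a) and closure under subterms, each $f[k,l]$ is a partial type. Define the {\em rank}
\[
 \rho(f,k,l) = (N+1)(k+l) +
 \begin{cases}
  N - |f| & \mbox{if } k > l, \\
  0 & \mbox{if } k = l, \\
  |f| & \mbox{if } k < l.
 \end{cases}
\]
Note that lowering $k + l$ lowers the rank, whatever happens to $f$. Put
\[
 S = \{ f[k,l] \mid f \in \F_{\rho(f,k,l)} \}.
\]
We claim that $S$ is closed. Let $x = f[k,l]$, where $f \in \F_\rho$ and $\rho = \rho(f,k,l)$.

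Suppose first that $k = l = 0$. Choose a point of a model of $\Gamma$ that agrees with $f$ on $\Theta$. Change the value of each variable $p \notin \Theta$ to the whole frame if $p \in f$, and to $\varnothing$ otherwise. The result is still a model of $\Gamma$. Every member of $\Sigma_0$ is a lattice combination of variables, constants and members of $\Theta$, so the chosen point now realizes a type $f_0$ with $f_0[0,0] = x$. Any demand of $x$ is a demand of $f_0$, and so has realizable witnesses $g,h$. Then $g[0,0]$ and $h[0,0]$ lie in $S$, and by (a)--(c) they are witnesses for $x$.

Suppose now that $k + l > 0$, and put $j = \max(k,l) - 1$, so that $k,l \in \{ j, j+1 \}$. For a type $g$, define
\[
 g^\uparrow = \begin{cases} g[k,j] & \mbox{if } f \sub g, \\ g[j,j] & \mbox{otherwise,} \end{cases}
 \qquad
 g^\downarrow = \begin{cases} g[j,l] & \mbox{if } g \sub f, \\ g[j,j] & \mbox{otherwise.} \end{cases}
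\]
If $g \in \F_{\rho - 1}$, then $g[j,j]$, $g^\uparrow$ and $g^\downarrow$ all lie in $S$. For $g[j,j]$, this holds because $2j < k + l$ and the sets $\F_i$ decrease. Consider $g[k,j]$ with $f \sub g$. If $l = j + 1$, then the sum of the indices has again dropped. If $l = j$, then $k > l$, and either $g = f$, in which case $g[k,j] = x$, or $|g| > |f|$, in which case $\rho(g,k,j) < \rho$. The argument for $g[j,l]$ with $g \sub f$ is symmetric.

Any demand of $x$ is a demand of $f$, and as such it has witnesses $g,h \in \F_{\rho - 1}$. We turn them into witnesses for $x$. In each case, (C) follows from (a), and the terms $a$ and $b$ in the demand lie in $\Sigma_j$, so they are retained. By (c), a comparison is required by (O1) or (O2) only if the same comparison is required, and hence holds, between the underlying types.
\begin{itemize}
\item For (M$_\circ$) we have $R^\Sigma(g,h,f)$. By (b), $g \sub f$ implies $g^\downarrow \sq x$, and likewise for $h$. Hence $R^\Sigma(g^\downarrow, h^\downarrow, x)$.
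\item For (M$_e$) we have $R^\Sigma(f,g,f)$ and $R^\Sigma(h,f,f)$. The same observation gives $R^\Sigma(x, g^\downarrow, x)$ and $R^\Sigma(h^\downarrow, x, x)$.
\item For (M$_\lres$) we have $R^\Sigma(g,f,h)$. By (b), $f \sub h$ implies $x \sq h^\uparrow$, and $g \sub h$ implies $g[j,j] \sq h^\uparrow$. Hence $R^\Sigma(g[j,j], x, h^\uparrow)$.
\item For (M$_\rres$) we obtain $R^\Sigma(x, g[j,j], h^\uparrow)$ in the same way.
\end{itemize}

Thus $S$ is closed. Each of its members decides all terms of $\Theta$ in accordance with a member of $\mathcal T$, so Lemma~\ref{truth} makes $S$ a model of $\Gamma$. If $f \in \F_{2N(N+1)}$, then $f[N,N]$ is a point of this model, and it realizes $f$.
\end{proof}

When $\Gamma$ is fixed, $\mathcal T$ is a fixed finite table, so membership in $\F_0$ can be tested in polynomial time. To test whether $f \in \F_{i+1}$, we test whether $f \in \F_i$ and, for each demand of $f$, run through all pairs of possible witnesses, testing their membership in $\F_i$ recursively. Each level of the recursion stores $O(N)$ bits, and by Lemma~\ref{rounds} only $O(N^2)$ levels are needed. In view of \eqref{cons}, we have proved the following.

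\begin{theorem} \label{psp upper}
For every $\Q$ and every fixed finite $\Gamma$, the relation $\Gamma \models_\Q s \leq t$ is decidable in \PSP. In particular, the equational theories of $BRDG^\Q$ and $RDG^\Q$, and the word problem of each finitely presented algebra in these varieties, are in \PSP.
\end{theorem}

In two situations, polynomial space suffices even when $\Gamma$ is part of the input. The first is known for Heyting algebras; see \cite{VA13}.

\begin{corollary} \label{psp cor}
Suppose that $\Q$ contains \textup{(P2)}. Then satisfiability in $BRDG^\Q$ is in \PSP\ if $\Q$ also contains \textup{(P3)}, or if the input is restricted to formulas without $\lres$ and $\rres$.
\end{corollary}

\begin{proof}
By Lemma~\ref{sat}, it is enough to decide $\Gamma \models_\Q s \leq t$. Over Heyting algebras, the deduction theorem makes this equivalent to the validity of $s \wedge c \leq t$, where $c$ is the meet of the terms $a \lres b$ with $a \leq b$ in $\Gamma$. Thus Theorem~\ref{psp upper} applies.

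If there are no residuals, then by (O1) and (O2) every type that witnesses a demand of a type $f$ is a subset of $f$. Let $\mathcal G_0$ be the set of types that respect $\Gamma$, and let $\mathcal G_{i+1} = \mathcal G_i'$. The set $\{ f \mid f \in \mathcal G_{|f|+1} \}$ is closed, since a witness $g \in \mathcal G_{|f|}$ either equals $f$ or has $|g| + 1 \leq |f|$. Hence $\mathcal G_{N+1}$ is the set of realizable types, and the recursive test above applies.
\end{proof}

\section{Complexity of satisfiability in $BRDG^\Q$: Lower bounds}
\label{sec:lower}

If $\Q$ does not contain both (P2) and (P3), then it is a subset of one of
\[
 \Q_c = \{ \mathrm{(P1)}, \mathrm{(P3)}, \mathrm{(P4)} \}
 \quad\mbox{and}\quad
 \Q_w = \{ \mathrm{(P1)}, \mathrm{(P2)}, \mathrm{(P4)} \}.
\]
For each of these two sets, we construct from a machine and an input a quasi-identity. It holds in all $rdg$'s if the machine accepts, and otherwise fails in a finite algebra with all three properties. We design these algebras so that the values of all the variables are definable from a single element, a method familiar from modal logic \cite{Hal95}.

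By \cite{CKS81}, every language in \EXP\ is accepted by a one-tape alternating Turing machine in polynomial space. If the language is decidable in time $2^{O(n)}$, then linear space suffices. Fix such a machine $M$ and an input, and let $m \geq 2$ be the space bound for this input. We may assume that the head stays within cells $1, \dots, m$, that every state is accepting, existential or universal, and that $M$ has two total transition functions. A rejecting state is treated as an existential state that loops.

Let $W$ be the finite set of configurations reachable from the initial configuration $C_*$. Each $C \in W$ has two successors $C^0$ and $C^1$. The {\em good} configurations form the least set that contains every accepting configuration, every existential one with a good successor, and every universal one whose successors are both good. The machine accepts if $C_*$ is good.

We write a configuration as a word $c_1 \dots c_m$, in which the letter at the position of the head also carries the state. There are functions $\delta_0$ and $\delta_1$, depending only on $M$, such that the $j$th letter of $C^i$ is $\delta_i(c_{j-1}, c_j, c_{j+1})$, where $c_0$ and $c_{m+1}$ are blank.

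Let $V_0$ consist of variables $p_{j,a}$, for $1 \leq j \leq m$ and each letter $a$. Let $V$ consist of $V_0$, a variable $w$, and two further variables $q^0$ and $q^1$ for each $q \in V_0 \cup \{ w \}$. Their intended meanings are the following subsets of $W$:
\[
 [p_{j,a}] = \{ C \mid c_j = a \}, \quad [w] = \{ C \mid C \mbox{ is good} \}, \quad [q^i] = \{ C \mid C^i \in [q] \}.
\]
Put $D(C) = \{ p_{j,c_j} \mid 1 \leq j \leq m \}$. Let $H$ consist of the following clauses, for all $j$, all letters $a,b,c$ and $i \in \{0,1\}$:
\begin{align*}
 p_{j-1,a},\ p_{j,b},\ p_{j+1,c} &\to p_{j,\delta_i(a,b,c)}^i, \\
 p_{j,a} &\to w && \mbox{if $a$ carries an accepting state,} \\
 p_{j,a},\ w^i &\to w && \mbox{if $a$ carries an existential state,} \\
 p_{j,a},\ w^0,\ w^1 &\to w && \mbox{if $a$ carries a universal state.}
\end{align*}
In the first line, if $j = 1$ we take $a$ to be blank and omit $p_{0,a}$, and similarly if $j = m$. There are $O(m)$ variables and clauses. For every clause $q_1, \dots, q_l \to q$ in $H$,
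\begin{equation} \label{intended}
 [q_1] \cap \dots \cap [q_l] \sub [q].
\end{equation}

For $X, Y \sub V$, we call $Y$ an {\em $i$-successor} of $X$ if
\[
 p^i \in X \mbox{ implies } p \in Y \mbox{ for all } p \in V_0,
 \quad\mbox{and}\quad
 w \in Y \mbox{ implies } w^i \in X.
\]
A family $\mathcal X$ of subsets of $V$ is {\em adequate} if each member is closed under the clauses of $H$ and has a $0$-successor and a $1$-successor in $\mathcal X$.

\begin{lemma} \label{adequate}
If $\mathcal X$ is adequate, $C$ is good and $D(C) \sub X \in \mathcal X$, then $w \in X$.
\end{lemma}

\begin{proof}
We use induction on the generation of the good configurations. Let $Y_i \in \mathcal X$ be an $i$-successor of $X$. The clauses in the first line give $D(C^i) \sub Y_i$. If the induction hypothesis applies to $C^i$, then $w \in Y_i$, and so $w^i \in X$. The clause for the state of $C$ now gives $w \in X$.
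\end{proof}

We begin with $\Q_c$. Take new variables $r_0$, $r_1$ and $z$. Let $\Phi_1$ be the quasi-identity with conclusion $z \leq w$ and premises
\begin{align}
 & q_1 \wedge \dots \wedge q_l \leq q && \mbox{for } q_1, \dots, q_l \to q \mbox{ in } H, \label{horn} \\
 & z \leq p && \mbox{for } p \in D(C_*), \label{init} \\
 & q^i = r_i \lres q && \mbox{for } q \in V_0 \cup \{ w \},\ i \in \{0,1\}. \label{step}
\end{align}
Let $\Phi_2$ be obtained from $\Phi_1$ by replacing the premises \eqref{horn} with $l = 2$ and $l = 3$ by $q_2 \leq q_1 \lres q$ and $q_3 \leq q_2 \lres (q_1 \lres q)$, respectively. These are equivalent to $q_1 \circ q_2 \leq q$ and $q_1 \circ (q_2 \circ q_3) \leq q$. The only operation in $\Phi_2$ is $\lres$, so $\Phi_2$ makes sense in any {\em residuated ordered groupoid}, that is, in any poset with operations satisfying \eqref{res}.

\begin{lemma} \label{c sound}
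If $M$ accepts, then $\Phi_1$ holds in every $rdg$, and $\Phi_2$ holds in every square-increasing residuated ordered groupoid.
\end{lemma}

\begin{proof}
Take a valuation satisfying the premises, and identify variables with their values. For an element $x$, put $X(x) = \{ q \in V \mid x \leq q \}$. This set is closed under $H$; for $\Phi_2$ we use $x \leq x \circ x \leq x \circ (x \circ x)$. By \eqref{step}, $x \leq q^i$ is equivalent to $r_i \circ x \leq q$, so $X(r_i \circ x)$ is an $i$-successor of $X(x)$. Thus the sets $X(x)$ form an adequate family. Since $D(C_*) \sub X(z)$, Lemma~\ref{adequate} gives $z \leq w$.
\end{proof}

List the variables of $\Phi_1$ as $y_1, \dots, y_\nu$. For a single variable $g$, put $b_0 = g \lres g$ and $b_j = g \lres b_{j-1}$. Let $\Phi_1^*$ and $\Phi_2^*$ result from $\Phi_1$ and $\Phi_2$ by substituting $b_j \lres g$ for each $y_j$.

\begin{lemma} \label{c complete}
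If $M$ does not accept, then $\Phi_1^*$ and $\Phi_2^*$ fail in a finite member of $BRDG^{\Q_c}$ whose lattice is Boolean.
\end{lemma}

\begin{proof}
Let $P$ consist of $W$ and new points $\alpha_0, \alpha_1, \beta_0, \dots, \beta_\nu, \gamma, \omega$, ordered by equality. Put $v(q) = [q]$ for $q \in V$, $v(r_i) = \{ \alpha_i \}$ and $v(z) = \{ C_* \}$. Define a commutative set-valued multiplication on $P$ by
\begin{align*}
 \beta_0 \cdot x &= \{ x \}, & x \cdot x &= \{ x \} \quad (x \neq \gamma), \\
 \gamma \cdot \gamma &= \{ \gamma, \omega \}, & C \cdot C' &= \varnothing \quad (C \neq C'), \\
 \alpha_i \cdot C &= \{ C^i \}, & \beta_j \cdot x &= \{ \gamma \} \quad (x \in v(y_j)), \\
 \gamma \cdot \beta_j &= \{ \beta_{j-1} \},
\end{align*}
where $C, C' \in W$ and $1 \leq j \leq \nu$. All remaining products equal $\{ \omega \}$. Let $R(x,x',x'')$ mean $x'' \in x \cdot x'$, and let $E = \{ \beta_0 \}$. This is a $\Q_c$-frame.

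For $X, Y \sub W$ we have $X \circ Y = X \cap Y$. We also have $\{ \alpha_i \} \lres X = \{ C \mid C^i \in X \}$, because for $x \notin W$ the set $\alpha_i \cdot x$ is nonempty and disjoint from $W$. In view of \eqref{intended}, $v$ satisfies the premises of both $\Phi_1$ and $\Phi_2$. It falsifies $z \leq w$, since $C_*$ is not good.

Finally, give $g$ the value $\{ \gamma \}$. No product involving $\gamma$ or $\beta_j$ is empty. We read off that $b_0$ has the value $\{ \beta_0 \}$, then that $b_j$ has the value $\{ \beta_j \}$, and then that $b_j \lres g$ has the value $v(y_j)$. Hence $\Phi_1^*$ and $\Phi_2^*$ fail.
\end{proof}

We turn to $\Q_w$. Here $q \leq r_i \lres q$ always holds, so \eqref{step} cannot describe a machine that overwrites its tape. Instead, we arrange for consecutive configurations to be the two factors of a product. As the product is commutative, we record the direction of time by a counter modulo $3$.

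Besides $V$ and $z$, take a variable $d$, variables $\bar p$ for $p \in V_0$, and variables $u_{k,i}$ for $k \in \mathbb Z_3$ and $i \in \{0,1\}$. We use the abbreviations
\[
 u_k = u_{k,0} \vee u_{k,1}, \qquad \neg_{k,i}\, x = (u_{k+1,i} \wedge x) \lres d.
\]
By distributivity and \eqref{basic}, the map $\neg_{k,i}$ turns joins into meets in every $rdg$, and so it reverses order. Let $\Phi_3$ have the conclusion $z \leq w$. Its premises are \eqref{horn}, \eqref{init}, $z \leq u_0$ and, for all $k$, $i$ and $p \in V_0$,
\begin{align}
 u_k &\leq p \vee \bar p, & u_k \wedge p^i &\leq \neg_{k,i}\, \bar p, \label{forth} \\
 u_k &\leq w^i \vee \neg_{k,i}\, w, & u_k \wedge \neg_{k,i}\, u_{k+1} &\leq w^i. \label{back}
\end{align}

\begin{lemma} \label{w sound}
If $M$ accepts, then $\Phi_3$ holds in every $rdg$.
\end{lemma}

\begin{proof}
Take a valuation satisfying the premises, and define $X(x)$ as in Lemma~\ref{c sound}. Let $\mathcal X$ consist of the sets $X(x)$ such that $x \leq u_k$ for some $k$. These are closed under $H$, and $D(C_*) \sub X(z) \in \mathcal X$. By Lemma~\ref{adequate}, it remains to find successors.

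Let $x \leq u_k$, fix $i$, and write $\neg$ for $\neg_{k,i}$. Put $I = \{ p \in V_0 \mid x \leq p^i \}$ and $y = u_{k+1} \wedge \bigwedge_{p \in I} p$; here and below, meets and joins over $I$ are omitted if $I$ is empty. Then $I \sub X(y) \in \mathcal X$. Suppose that $y \leq w$; we must show that $x \leq w^i$. The first part of \eqref{forth} and distributivity give
\[
 u_{k+1} \leq y \vee \bigvee_{p \in I} \bar p \leq w \vee \bigvee_{p \in I} \bar p,
 \quad\mbox{whence}\quad
 \neg w \wedge \bigwedge_{p \in I} \neg \bar p \leq \neg u_{k+1}.
\]
By the second part of \eqref{forth}, $x \leq \neg \bar p$ for all $p \in I$. Hence, by the second part of \eqref{back}, $x \wedge \neg w \leq u_k \wedge \neg u_{k+1} \leq w^i$. The first part of \eqref{back} now gives $x = (x \wedge w^i) \vee (x \wedge \neg w) \leq w^i$. Thus $X(y)$ is an $i$-successor of $X(x)$.
\end{proof}

Now let $y_1, \dots, y_\nu$ list the variables of $\Phi_3$ other than $d$. Put $d_1 = d$ and $d_{j+1} = d \circ d_j$. Let $\Phi_3^*$ result from $\Phi_3$ by substituting $d_j \lres d_{j+1}$ for each $y_j$.

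\begin{lemma} \label{w complete}
If $M$ does not accept, then $\Phi_3^*$ fails in a finite member of $BRDG^{\Q_w}$.
\end{lemma}

\begin{proof}
Form an undirected graph on $U = W \times \mathbb Z_3 \times \{0,1\}$ by joining each vertex $(C,k,i')$ to $(C^0,k+1,0)$ and to $(C^1,k+1,1)$. Since $k - 1 \neq k + 1$ in $\mathbb Z_3$, the only neighbour of $(C,k,i')$ in $W \times \{ k+1 \} \times \{ i \}$ is $(C^i,k+1,i)$.

Assign subsets of $U$ to the variables other than $d$ as follows. To $q \in V$ assign $[q] \times \mathbb Z_3 \times \{0,1\}$, and to $\bar p$ the complement of the set assigned to $p$. To $u_{k,i}$ assign $W \times \{ k \} \times \{ i \}$, and to $z$ assign $\{ (C_*,0,0) \}$. Let $Y_j$ be the set assigned to $y_j$, and put $Y_0 = U$ and $Y_{\nu+1} = \varnothing$.

Let $P$ consist of $U$ and new points $\iota, \gamma_0, \dots, \gamma_{\nu+1}$. Order it so that $U$ is an antichain and
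\[
 \iota < x < \gamma_0 < \gamma_1 < \dots < \gamma_{\nu+1} \quad\mbox{for all } x \in U.
\]
Define a commutative operation on $P$ with identity element $\iota$ as follows, where $x, x' \in U$ and $\gamma_{\nu+2}$ stands for $\gamma_{\nu+1}$:
\begin{gather*}
 x \cdot x' = \begin{cases} \gamma_0 & \mbox{if $x$, $x'$ are adjacent,} \\ \gamma_1 & \mbox{otherwise,} \end{cases}
 \qquad
 x \cdot \gamma_j = \begin{cases} \gamma_{j+1} & \mbox{if } x \in Y_j, \\ \gamma_j & \mbox{otherwise,} \end{cases} \\
 \gamma_j \cdot \gamma_l = \gamma_{\max(j,l)+1}.
\end{gather*}
The operation preserves order, since for all $x, x' \in U$ and all $j$,
\begin{gather*}
 x \cdot \iota \leq x \cdot x' \leq \gamma_1 = x \cdot \gamma_0 \leq x \cdot \gamma_1 \leq \dots \leq x \cdot \gamma_{\nu+1}, \\
 \gamma_j \cdot \iota \leq \gamma_j \cdot x \leq \gamma_{j+1} = \gamma_j \cdot \gamma_0 \leq \gamma_j \cdot \gamma_1 \leq \dots \leq \gamma_j \cdot \gamma_{\nu+1}.
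\end{gather*}
For points of $P$, let $R(x,x',x'')$ mean $x \cdot x' \leq x''$, and let $E = P$. As the identity element is the least element of $P$, this is a $\Q_w$-frame.

For $X \sub U$, let $\widehat X$ be the upset $X \cup \{ \gamma_0, \dots, \gamma_{\nu+1} \}$. The map $X \mapsto \widehat X$ is a lattice embedding. Put $v(y_j) = \widehat{Y_j}$ and $v(d) = \{ \gamma_1, \dots, \gamma_{\nu+1} \}$. Then
\[
 \widehat X \lres v(d) = \widehat Y, \quad\mbox{where $Y$ is the set of vertices with no neighbour in $X$.}
\]
Indeed, $\iota$ is not in the left-hand side, because $\gamma_0 \cdot \iota \notin v(d)$. A product of two points other than $\iota$ lies outside $v(d)$ exactly when they are adjacent vertices.

Both sides of every premise of $\Phi_3$ therefore have values of the form $\widehat X$, and it suffices to compare them on $U$. The premises \eqref{horn} hold by \eqref{intended}, and those involving $z$ hold by the choice of $v(z)$. A vertex $(C,k,i')$ belongs to $\neg_{k,i} \widehat X$ if, and only if, $(C^i,k+1,i) \notin X$. Hence it belongs to $v(\neg_{k,i}\, \bar p)$ exactly when $C \in [p^i]$, it belongs to $v(\neg_{k,i}\, w)$ exactly when $C \notin [w^i]$, and it never belongs to $v(\neg_{k,i}\, u_{k+1})$. This verifies \eqref{forth} and \eqref{back}. The conclusion $z \leq w$ fails at $(C_*,0,0)$.

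Finally, by induction, $v(d_j) = \{ \gamma_j, \dots, \gamma_{\nu+1} \}$ for $1 \leq j \leq \nu + 1$. So, for $1 \leq j \leq \nu$,
\[
 v(d_j \lres d_{j+1}) = \{ x \in P \mid \gamma_j \cdot x \geq \gamma_{j+1} \} = \widehat{Y_j} = v(y_j),
\]
and $\Phi_3^*$ fails as well.
\end{proof}

For $BDO$ we use an order dual of $\Phi_1$. Let $\Phi_4$ have the conclusion $w \leq z$ and the following premises, indexed as in \eqref{horn}--\eqref{step}:
\[
 q \leq q_1 \vee \dots \vee q_l, \qquad p \leq z, \qquad q^i = \Diamond (r_i \wedge q).
\]

\begin{lemma} \label{bdo}
$\Phi_4$ holds in $BDO$ if, and only if, $M$ accepts.
\end{lemma}

\begin{proof}
Suppose that $M$ accepts, and take a valuation satisfying the premises. The sets $X(x) = \{ q \in V \mid q \leq x \}$ are closed under $H$. Given $x$ and $i$, let $y$ be the join of all $p \in V_0$ with $p^i \leq x$. Then $\Diamond(r_i \wedge y) \leq x$, so $w \leq y$ implies $w^i \leq x$. Thus $X(y)$ is an $i$-successor of $X(x)$, and Lemma~\ref{adequate} gives $w \leq z$.

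If $M$ does not accept, take the lattice of all subsets of $W \times \{0,1\}$, with
\[
 \Diamond Z = \{ (C,i') \mid (C^0,0) \in Z \mbox{ or } (C^1,1) \in Z \}.
\]
Put $v(r_i) = W \times \{ i \}$, $v(z) = (W \setminus \{ C_* \}) \times \{0,1\}$, and $v(q) = (W \setminus [q]) \times \{0,1\}$ for $q \in V$. Then the premises hold and the conclusion fails.
\end{proof}

We now collect the results. A substitution instance of a valid quasi-identity is valid. Hence, by Lemmas~\ref{c sound}--\ref{w complete}, $M$ accepts if, and only if, $\Phi_j$ holds in $BRDG^\Q$, and also if, and only if, $\Phi_j^*$ does, in each of the following cases:
\[
 j = 1,\ \Q \sub \Q_c; \qquad j = 2,\ \mathrm{(P3)} \in \Q \sub \Q_c; \qquad j = 3,\ \Q \sub \Q_w.
\]
These sentences contain no constants, so the same is true of $RDG^\Q$. They can all be constructed in time polynomial in $m$, which proves \EXP-hardness.

Moreover, $\Phi_1, \dots, \Phi_4$ have length $O(m)$, as does the translation of $\Phi_4$ into the language of $BDBO$. By the time hierarchy theorem, some language $L$ is decidable in time $2^{O(n)}$ but not in time $O(2^n)$. Choose $M$ to accept $L$ in linear space. Inputs of length $n$ then yield sentences of length at most $cn$, for a constant $c$. With $\varepsilon = 1/c$, an algorithm deciding such sentences in time $O(2^{\varepsilon n})$ would decide $L$ in time $O(2^n)$, which is impossible. Together with Theorem~\ref{exp upper}, this proves our main result.

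\begin{theorem} \label{main}
Suppose that $\Q$ does not contain both \textup{(P2)} and \textup{(P3)}, and let $\mathcal K$ be $BRDG^\Q$ or $RDG^\Q$.
\begin{itemize}
\item[(i)] Satisfiability in $\mathcal K$, the universal theory of $\mathcal K$ and the quasi-equational theory of $\mathcal K$ are \EXP-complete.
\item[(ii)] These problems remain \EXP-complete for formulas with one variable and no constants. If $\Q$ does not contain \textup{(P2)}, the operations may at the same time be restricted to $\wedge$ and $\lres$. If $\Q$ contains \textup{(P3)}, they may be restricted to $\lres$.
\item[(iii)] The problems in \textup{(i)} are decidable in time $2^{O(n)}$ and, for some $\varepsilon > 0$, are not decidable in time $O(2^{\varepsilon n})$. The same holds for $BDO$ and $BDBO$.
\end{itemize}
\end{theorem}

The lower bounds in (i) and (iii) hold, with the same proof, for any class of $rdg$'s that contains the $rdg$-reducts of all finite members of $BRDG^{\Q_c}$, or those of all finite members of $BRDG^{\Q_w}$.

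Since the countermodel in Lemma~\ref{c complete} is Boolean and unital, $\Phi_1$ also shows that the finitary consequence relations of the Boolean and the Heyting extensions of Nonassociative Lambek Calculus with unit are \EXP-hard. This matches the upper bounds of \cite{Pla24, Pla25} and answers a further question from \cite{Pla24}. We also obtain a result for structures with no lattice operations.

\begin{corollary}
The universal and quasi-equational theories of square-increasing residuated ordered groupoids are \EXP-complete.
\end{corollary}

\begin{proof}
Hardness follows from Lemmas~\ref{c sound} and \ref{c complete}. Given such a structure $\mathbb A$, order $A$ by $\geq$ and let $R(x,y,z)$ mean that $z \leq x \circ y$ in $\mathbb A$. This defines a frame $\mathfrak F$ satisfying (R3). The map $a \mapsto \{ x \mid x \leq a \}$ is an order embedding of $\mathbb A$ into $\AF$, and by \eqref{res} it preserves $\circ$, $\lres$ and $\rres$. Hence Theorem~\ref{exp upper} gives the upper bound.
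\end{proof}

\section{Equational theories}
\label{sec:eq}

We now show that the bound of Theorem~\ref{psp upper} is attained when $\Gamma$ is empty. We reduce from the \PSP-complete problem of deciding whether a quantified Boolean sentence is true \cite{SM73}. As in the reductions to intuitionistic logic \cite{Sta79, Sve03}, auxiliary variables let us avoid duplicating subterms. The additional task here is to carry an assignment from one quantifier to the next with no structural property of $\circ$ at our disposal. We do this by means of distributivity.

Let $\Psi = \mathsf Q_1 p_1 \dots \mathsf Q_n p_n\, \psi$, where $\psi$ is built by $\wedge$ and $\vee$ from the literals $p_i$ and $\bar p_i$. An {\em assignment of length $i$} is a set $\sigma$ consisting of one literal from each pair $\{ p_j, \bar p_j \}$ with $j \leq i$. It is {\em winning} if $\mathsf Q_{i+1} p_{i+1} \dots \mathsf Q_n p_n\, \psi$ is true when the literals in $\sigma$ are made true, and {\em losing} otherwise. For $i < n$, its {\em children} are $\sigma \cup \{ p_{i+1} \}$ and $\sigma \cup \{ \bar p_{i+1} \}$.

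We treat the $2n$ literals as distinct variables, and take further variables $u$, $d$ and $c_0, \dots, c_{n-1}$. Put $L_i = \{ d, p_1, \bar p_1, \dots, p_i, \bar p_i \}$ and
\[
 J_i(c) = \bigwedge_{\ell \in L_i} \bigl( \ell \vee (\ell \lres c) \bigr).
\]
Let $G_n$ be the result of replacing each literal $\ell$ in $\psi$ by $\ell \lres d$. For $i = n-1, \dots, 0$, define
\begin{align*}
 A_i &= J_i(c_i) \wedge (G_{i+1} \lres c_i), \\
 B_i(\ell) &= u \wedge J_i(d) \wedge (\ell \lres d) \qquad\mbox{for } \ell \in \{ p_{i+1}, \bar p_{i+1} \}, \\
 C_i &= (B_i(p_{i+1}) \lres c_i) \star_i (B_i(\bar p_{i+1}) \lres c_i), \\
 G_i &= A_i \lres ((C_i \circ u) \vee d),
\end{align*}
where $\star_i$ is $\vee$ if $\mathsf Q_{i+1}$ is $\exists$, and is $\wedge$ otherwise. Since $G_{i+1}$ is used only once in $G_i$, the inequality
\begin{equation} \label{qbf}
 u \wedge (d \lres d) \leq G_0
\end{equation}
can be constructed from $\Psi$ in polynomial time.

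\begin{lemma} \label{qbf true}
If $\Psi$ is true, then \eqref{qbf} holds in every $rdg$.
\end{lemma}

\begin{proof}
For an assignment $\sigma$ of length $i$, let $f_\sigma$ be the join of $\sigma \cup \{ d \}$. By distributivity and \eqref{basic},
\begin{equation} \label{carry}
 J_i(c) \leq \bigwedge_{\ell \in \sigma \cup \{ d \}} \bigl( f_\sigma \vee (\ell \lres c) \bigr) = f_\sigma \vee (f_\sigma \lres c).
\end{equation}
We show, by downward induction on $i$, that $u \wedge (f_\sigma \lres d) \leq G_i$ for every winning $\sigma$ of length $i$. The case $i = 0$ is \eqref{qbf}.

If $i = n$, then $f_\sigma \lres d \leq \ell \lres d$ for all $\ell \in \sigma$. Since $\sigma$ satisfies $\psi$, it follows that $f_\sigma \lres d \leq G_n$.

Let $i < n$. If a child $\tau = \sigma \cup \{ \ell \}$ is winning, then \eqref{carry} and the induction hypothesis give
\[
 B_i(\ell) \leq f_\sigma \vee \bigl( u \wedge (f_\tau \lres d) \bigr) \leq f_\sigma \vee G_{i+1},
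\]
and so $(f_\sigma \vee G_{i+1}) \lres c_i \leq B_i(\ell) \lres c_i$. At least one child is winning, and both are if $\mathsf Q_{i+1}$ is $\forall$. Hence $(f_\sigma \vee G_{i+1}) \lres c_i \leq C_i$. Using \eqref{carry} again,
\[
 A_i \leq f_\sigma \vee \bigl( (f_\sigma \lres c_i) \wedge (G_{i+1} \lres c_i) \bigr) \leq f_\sigma \vee C_i.
\]
Therefore
\[
 A_i \circ \bigl( u \wedge (f_\sigma \lres d) \bigr) \leq \bigl( f_\sigma \circ (f_\sigma \lres d) \bigr) \vee (C_i \circ u) \leq d \vee (C_i \circ u),
\]
and the claim follows by \eqref{res}.
\end{proof}

\begin{lemma} \label{qbf false}
If $\Psi$ is false, then \eqref{qbf} fails in a finite Heyting algebra.
\end{lemma}

\begin{proof}
Let $T$ be the least set that contains the empty assignment and all losing children of its members, ordered by inclusion. All members of $T$ are losing. Each member of length $i < n$ has a child in $T$, and has both children in $T$ if $\mathsf Q_{i+1}$ is $\exists$. In the Heyting algebra of upsets of $T$, where $\circ$ is intersection and $\lres$ is implication, put
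\begin{gather*}
 v(u) = T, \qquad v(d) = \varnothing, \qquad v(c_i) = \{ \sigma \mid |\sigma| > i + 1 \}, \\
 v(p_j) = \{ \sigma \mid \bar p_j \in \sigma \}, \qquad v(\bar p_j) = \{ \sigma \mid p_j \in \sigma \}.
\end{gather*}
Let $\sigma \in T$ have length $i$, and let $\ell$ be a literal in $L_i$. Then $\sigma \in v(\ell \lres d)$ exactly when $\ell \in \sigma$, and $\sigma \in v(\ell)$ otherwise. Since $v(d) = \varnothing$, it follows that $\sigma \in v(J_i(c))$ for every $c$.

We show by downward induction on $i$ that $\sigma \notin v(G_i)$. For $i = n$, this holds because $\sigma$ falsifies $\psi$. Let $i < n$, and note that $v(G_i) = v(A_i \lres C_i)$.

No child of $\sigma$ lies in the upset $v(G_{i+1})$. As $\sigma$ has a child in $T$, neither does $\sigma$ itself. All other extensions of $\sigma$ in $T$ lie in $v(c_i)$. Hence $\sigma \in v(A_i)$.

On the other hand, each child $\sigma \cup \{ \ell \}$ in $T$ lies in $v(B_i(\ell))$ but not in $v(c_i)$, so $\sigma \notin v(B_i(\ell) \lres c_i)$. This applies to at least one $\ell$, and to both if $\star_i$ is $\vee$. Hence $\sigma \notin v(C_i)$, and so $\sigma \notin v(G_i)$.

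Thus $v(G_0) \neq T$, whereas the left-hand side of \eqref{qbf} has the value $T$.
\end{proof}

It follows that every class of $rdg$'s containing the finite Heyting algebras has a \PSP-hard equational theory. Heyting algebras satisfy all of (P1)--(P4), so Theorem~\ref{psp upper} and Corollary~\ref{psp cor} complete the classification.

\begin{theorem} \label{eq thm}
For every $\Q$, the equational theories of $BRDG^\Q$ and $RDG^\Q$ are \PSP-complete. If $\Q$ contains both \textup{(P2)} and \textup{(P3)}, so are their universal and quasi-equational theories.
\end{theorem}

In particular, provability in Distributive Nonassociative Full Lambek Calculus, with or without bounds, is \PSP-complete.

The two remaining equational theories asked about in \cite{SVA19} are simpler. The upper bound below is the canonical structure argument used for unions of conjunctive queries \cite{CM77, SY80}, and the lower bound is that for distributive lattices \cite{HRB87}.

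\begin{theorem}
The equational theories of $BDO$ and $BDBO$ are \coNP-complete.
\end{theorem}

\begin{proof}
A formula $\psi$ as above is unsatisfiable if, and only if, $\psi \leq \bigvee_i (p_i \wedge \bar p_i)$ holds in the two-element lattice, or equivalently in all distributive lattices. This gives hardness.

For the upper bound it suffices to treat an inequality $s \leq t$ over $BDBO$. A {\em selection} of $s$ is a join-free term obtained by repeatedly replacing a join by one of its arguments. In $BDBO$, the term $s$ equals the join of its selections, and a selection containing $0$ equals $0$. So $s \leq t$ fails if, and only if, $s' \leq t$ fails for some selection $s'$ not containing $0$.

With such an $s'$ we associate a rooted set $T(s')$ carrying a ternary relation and a valuation. For a variable $p$ it is a single point at which only $p$ is true, and for $1$ it is a single point at which no variable is true; in both cases the relation is empty. For $a \wedge b$, take disjoint copies of $T(a)$ and $T(b)$ and identify their roots. For $a \circ b$, take disjoint copies with roots $x$ and $y$, and add a new root $z$, at which no variable is true, together with the triple $(x,y,z)$. Ordered by equality, $T(s')$ is a model whose root lies in the value of $s'$.

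If a point $x$ of any model lies in the value of $s'$, then, by induction on $s'$, some map from $T(s')$ to that model sends the root to $x$ and preserves the relation and the truth of variables. Such maps preserve the truth of all terms without residuals. Every member of $BDBO$ embeds into some $\AF$, so $s' \leq t$ is valid if, and only if, the root of $T(s')$ lies in the value of $t$. This can be checked in polynomial time. Hence a selection serves as a certificate for the failure of $s \leq t$.
\end{proof}

\section{Discussion}

We end with some questions that our arguments leave open.

The substitutions that reduce the number of variables to one increase length quadratically. Part (iii) of Theorem~\ref{main} is therefore proved only for unrestricted sentences, and we do not know the exact exponent in the one-variable case. Nor have we determined the complexity of the one-variable equational theories.

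For decreasing algebras, Corollary~\ref{psp cor} shows that a residual is needed for \EXP-hardness, unless \PSP\ equals \EXP. The sentence $\Phi_3$ shows that $\wedge$, $\vee$ and $\lres$ are enough. We do not know whether one of the two lattice operations can be dropped.

Finally, the proof of Lemma~\ref{qbf true} depends on distributivity, through \eqref{carry}. It therefore gives no lower bound for the equational theory of residuated lattice-ordered groupoids that need not be distributive.

\begin{thebibliography}{99}

\bibitem{BBL05} F. Baader, S. Brandt and C. Lutz, Pushing the $\mathcal{EL}$ envelope, Proceedings of IJCAI 2005, 364--369.

\bibitem{Bus05} W. Buszkowski, Lambek calculus with nonlogical axioms, in: Language and Grammar, CSLI Publications, 2005, 77--93.

\bibitem{BF09} W. Buszkowski and M. Farulewski, Nonassociative Lambek calculus with additives and context-free languages, Lecture Notes in Computer Science 5533 (2009), 45--58.

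\bibitem{CKS81} A. K. Chandra, D. C. Kozen and L. J. Stockmeyer, Alternation, J. ACM 28 (1981), 114--133.

\bibitem{CM77} A. K. Chandra and P. M. Merlin, Optimal implementation of conjunctive queries in relational data bases, Proceedings of STOC 1977, 77--90.

\bibitem{Chv15} K. Chvalovsk\'y, Undecidability of consequence relation in full non-associative Lambek calculus, J. Symb. Log. 80 (2015), 567--586.

\bibitem{DH} J. M. Dunn and G. M. Hardegree, Algebraic Methods in Philosophical Logic, Oxford University Press, 2001.

\bibitem{Hal95} J. Y. Halpern, The effect of bounding the number of primitive propositions and the depth of nesting on the complexity of modal logic, Artificial Intelligence 75 (1995), 361--372.

\bibitem{HH14} Z. Hanikov\'a and R. Hor\v{c}\'ik, The finite embeddability property for residuated groupoids, Algebra Universalis 72 (2014), 1--13.

\bibitem{Hof05} M. Hofmann, Proof-theoretic approach to description-logic, Proceedings of LICS 2005, 229--237.

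\bibitem{HT11} R. Hor\v{c}\'ik and K. Terui, Disjunction property and complexity of substructural logics, Theoret. Comput. Sci. 412 (2011), 3992--4006.

\bibitem{HRB87} H. B. Hunt III, D. J. Rosenkrantz and P. A. Bloniarz, On the computational complexity of algebra on lattices, SIAM J. Comput. 16 (1987), 129--148.

\bibitem{KKS19} M. Kanovich, S. Kuznetsov and A. Scedrov, The complexity of multiplicative-additive Lambek calculus: 25 years later, Lecture Notes in Computer Science 11541 (2019), 356--372.

\bibitem{Lad77} R. E. Ladner, The computational complexity of provability in systems of modal propositional logic, SIAM J. Comput. 6 (1977), 467--480.

\bibitem{LM14} Z. Lin and M. Ma, The computational complexity of decision problem in additive extensions of nonassociative Lambek calculus, arXiv:1403.3157, 2014.

\bibitem{LM16} Z. Lin and M. Ma, On the complexity of the equational theory of residuated Boolean algebras, Proceedings of WoLLIC 2016, Springer.

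\bibitem{Pla24} P. P{\l}aczek, Complexity of nonassociative Lambek calculus with classical logic, Proceedings of NCL 2024, arXiv:2501.00493.

\bibitem{Pla25} P. P{\l}aczek, Complexity of nonassociative Lambek calculus with classical and intuitionistic logic, Bull. Sect. Logic 54 (2025), 577--605.

\bibitem{Pra79} V. R. Pratt, Models of program logics, Proceedings of FOCS 1979, 115--122.

\bibitem{Talk} D. Shkatov, abstract of a seminar talk on joint work with C. J. Van Alten, University of Pennsylvania, \texttt{https://math.upenn.edu/node/20168}.

\bibitem{SVA19} D. Shkatov and C. J. Van Alten, Complexity of the universal theory of bounded residuated distributive lattice-ordered groupoids, Algebra Universalis 80 (2019), article 36; arXiv:1910.05556.

\bibitem{SVA23} D. Shkatov and C. J. Van Alten, Complexity of the universal theory of residuated ordered groupoids, J. Log. Lang. Inf. 32 (2023).

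\bibitem{SS03} V. Sofronie-Stokkermans, Resolution-based decision procedures for the universal theory of some classes of distributive lattices with operators, J. Symbolic Comput. 36 (2003), 891--924.

\bibitem{Spa93} E. Spaan, The complexity of propositional tense logics, in: Diamonds and Defaults, Kluwer, 1993, 287--307.

\bibitem{Sta79} R. Statman, Intuitionistic propositional logic is polynomial-space complete, Theoret. Comput. Sci. 9 (1979), 67--72.

\bibitem{SM73} L. J. Stockmeyer and A. R. Meyer, Word problems requiring exponential time, Proceedings of STOC 1973, 1--9.

\bibitem{SY80} Y. Sagiv and M. Yannakakis, Equivalences among relational expressions with the union and difference operators, J. ACM 27 (1980), 633--655.

\bibitem{Sve03} V. \v{S}vejdar, On the polynomial-space completeness of intuitionistic propositional logic, Arch. Math. Logic 42 (2003), 711--716.

\bibitem{VA13} C. J. Van Alten, Partial algebras and complexity of satisfiability and universal theory for distributive lattices, Boolean algebras and Heyting algebras, Theoret. Comput. Sci. 501 (2013), 82--92.

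\end{thebibliography}

\end{document}
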